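\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tp}{\widetilde{\pi}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\begin{center}
{\Large\textbf{A symplectic global KAM theorem with optimal}}\\[.05in]
{\Large\textbf{measure estimate, singular fibres included}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove a global KAM theorem for Liouville integrable systems in which the conjugacy is a Hamiltonian diffeomorphism and no fixed neighbourhood of the singular fibres is left out. If the singularities are nondegenerate with normal crossings, then for almost every integrable Hamiltonian the KAM tori of a perturbation of size $\eps$ miss only a set of measure $O(\sqrt\eps)$. For simple singularities, a pointwise condition of R\"ussmann type of order $r$ gives the bound $O(\eps^{1/(r+1)})$. Both exponents are optimal, and no exponent is valid for all singularities.
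\end{abstract}

\section{Introduction}

In action angle variables, a nearly integrable Hamiltonian system is integrable on a Cantor set: one smooth symplectic transformation straightens out all KAM tori at once \cite{Pos,CG}. For a perturbation of size $\eps$ these tori miss a set of measure $O(\sqrt\eps)$, see \cite{Nei,Pos,CK}. Broer, Cushman and Fass\`o \cite{BCF} extended the conjugacy to Lagrangean torus bundles without global action angle variables, see also \cite{BCFT}. Their theorem has four limitations. The conjugacy is not symplectic, the measure is only said to be large, the base has to stay away from the singular values, and Kolmogorov's condition is required at each of its points.

\medskip
Our aim is to remove all four, with the best possible exponent in the measure estimate. We apply the partition of unity to the generating Hamiltonians of each KAM step rather than to the limit maps, which keeps the conjugacy symplectic. We bound the logarithmic derivatives of the small divisors rather than the divisors themselves, which gives the optimal exponent. Finally, at distance $\delta$ from a hyperbolic or focus-focus value we use logarithmic coordinates. In these the only serious loss is a factor $\delta^{-1}$ in the Poisson bracket, and its square root is integrable.

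\subsection{Motivation}

The geometry studied in \cite{BCF}, monodromy for instance, usually originates in singular fibres. One would therefore like to follow the KAM tori right up to these fibres, on a whole energy range.

Kolmogorov's condition was established near simple focus-focus points by Rink \cite{Rink} and near hyperbolic singularities by Zung \cite{Z2}, whose hypotheses served as a pattern for those of theorem 1 below. These results apply KAM theory at a fixed distance from the singularity. The closest quantitative result is due to Medvedev \cite{Med}, who obtains the order $\sqrt\eps$ near the separatrices of a family of hyperbolic $(n-1)$-tori. We allow any corank and any mixture of elliptic, hyperbolic and focus-focus components. Biasco and Chierchia \cite{BC} study separatrices created by the perturbation and count secondary tori as well. That is a different question: our upper and lower bounds concern the tori which continue the unperturbed ones.

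A second point is that Kolmogorov's condition typically fails along hypersurfaces. R\"ussmann's condition \cite{Rus} covers this situation. But if it holds at order $r$, the usual Diophantine condition with constant $\sqrt\eps$ may exclude a set of measure $\eps^{1/2r}$, which is too much for $r>1$.

\subsection{Formulation of the results}

Let $(\tM,\sigma)$ be a real analytic symplectic manifold of dimension $2n\ge4$, and $\tp:\tM\to\tB$ a proper real analytic map to an $n$-manifold. We assume that $\tp$ is a submersion on a dense set and that pull-backs of functions on $\tB$ Poisson commute. A \emph{leaf} is a connected component of a fibre. The leaves without critical points form a Lagrangean torus bundle $\pi:M\to B$, and we identify functions on $B$ with their pull-backs. A covector $\beta\in T^*_f\tB$ acts on $\tp^{-1}(f)$ by the time one map $m\mapsto\beta\cdot m$ of its Hamiltonian vector field. \emph{Orbits} and \emph{periods} refer to this action.

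The Hamiltonian $H$ is assumed to have the form $h\circ\tp$ near each leaf, with $h$ real analytic. In local actions $a$ its frequency map is $\omega=\partial h/\partial a$. We say that $H$ has \emph{index at most $r$} at a torus if the vectors $\partial^\alpha\omega$, $|\alpha|\le r$, span $\R^n$ there. Kolmogorov's condition and the isoenergetic condition each imply index $1$.

\medskip
At a regular point, or a singular point which is nondegenerate in the sense of Williamson and Eliasson, there is a \emph{model}. This is a system of analytic symplectic coordinates, centred at the point, which splits into blocks whose integrals together are the pull-back of analytic coordinates on $\tB$. The blocks are of three kinds.
\begin{itemize}
\item \emph{Regular}: $(I,\varphi)\in\R^2$. The integral $I$ translates $\varphi$.
\item \emph{Elliptic}: $\zeta\in\mathbb C$. The integral $J=|\zeta|^2/2$ rotates $\zeta$.
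\item \emph{Saddle}: $(u,v)\in\K^2$, with $\K=\R$ (hyperbolic) or $\K=\mathbb C$ (focus-focus). The integral is $w=uv$, and the time one map of $\re(tw)$, $t\in\K$, is $(e^tu,e^{-t}v)$.
\end{itemize}
Near a compact orbit the same holds on a finite covering, with each $\varphi$ an angle. These are theorems of Vey and Ito, see \cite[Theorem 2.1]{MZ}. The germ $\{w=0\}\subseteq\tB$ of a saddle block is called a \emph{wall}. The elliptic integrals are the same at all points of a leaf, as we check in \S2.4.

Consider a leaf all of whose points have models. It has \emph{normal crossings} if there are coordinates $f=(x,w_1,w_2,\dots)$ on $\tB$, with $w_j$ real or complex, such that its walls are the sets $\{w_j=0\}$ and its elliptic integrals are among the $x_i$. It is \emph{simple} if every compact orbit in it has all the walls, and the models at these orbits can be chosen with the same complex integrals. The first of these two requirements is the non-splitting condition of \cite{Z1}. Non-splitting leaves have normal crossings, and a leaf with only one compact orbit is simple.

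We say that $H$ has \emph{index at most $r$ on a simple leaf} if, in the model at each compact orbit, with $x=(I,J)$,
\begin{equation}\label{index}
\frac{\partial h}{\partial\re w_j}(0)\ne0\ \text{ for all }j,\qquad
\mathrm{span}\Big\{\partial_x^\alpha\frac{\partial h}{\partial x}(0):|\alpha|\le r\Big\}=\R^{\dim x}.
\end{equation}
Thus $H$ is hyperbolic in the saddle directions and has index at most $r$ on the centre manifold. For a regular leaf this is the earlier definition.

\medskip
Fix $\tau>n-1$, a compact set $D\subseteq\tB$, and a compact, possibly empty, set $B'\subseteq B$ lying over $D$. Fix also a finite action angle atlas for $B'$ and a Riemannian metric on $\tM$. Let $\|F\|_\ell$ be the $C^\ell$ norm on a fixed compact neighbourhood of $\tp^{-1}(D)$.

We call $H$ \emph{globally stable with exponent $\nu$} if there are $\ell,c,C$ for which the following holds. Whenever $0<\gamma\le c$ and $F\in C^\infty(\tM)$ satisfies $\|F\|_\ell\le c\gamma^\nu$, there exist a compact set $\cC\subseteq B$, an integrable Hamiltonian $K\in H+C^\infty_c(B)$ and a Hamiltonian diffeomorphism $\Phi$ with compact support in $M$ such that:
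\begin{enumerate}
\item[(a)] $(H+F)\circ\Phi-K$ vanishes to infinite order on $\pi^{-1}(\cC)$, so that $\Phi$ conjugates $X_K$ to $X_{H+F}$ there, and the frequencies $\omega_K$ of $K$ are Diophantine on $\cC$;
\item[(b)] both $\pi^{-1}(\cC)$ and its image under $\Phi$ cover $\tp^{-1}(D)$ up to a set of Liouville measure at most $C\gamma$;
\item[(c)] $\cC$ contains every point of $B'$ at which $|\langle k,\omega_K\rangle|\ge C\gamma|k|^{-\tau}$ for all $k\in\mathbb Z^n\setminus\{0\}$;
\item[(d)] $\Phi$ moves points by at most $C\|F\|_\ell\gamma^{-\nu}$, and for fixed $\gamma$ we have $\Phi\to\mathrm{id}$ and $K\to H$ in $C^\infty$ as $F\to0$ in $C^\infty$.
\end{enumerate}
With the smallest admissible $\gamma$, the KAM tori miss a set of measure $O(\|F\|_\ell^{1/\nu})$.

\begin{description}
\item[Theorem 1.] \textsc{(KAM-global, finite index)} Let $r\ge1$. Suppose that every leaf over $D$ is simple and that $H$ has index at most $r$ on it. Then $H$ is globally stable with exponent $r+1$, for every $B'$.

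\item[Theorem 2.] \textsc{(KAM-global, typical)} Suppose that every leaf over $D$ has normal crossings, and embed $\tB$ analytically in a Euclidean space. For Lebesgue almost every polynomial $P$ of degree at most $2$ on that space, $H+P\circ\tp$ is globally stable with exponent $2$, for every $B'$ on which it has index $1$.

\item[Theorem 3.] \textsc{(optimality)}
\begin{enumerate}
\item On $T^*\T^n$, with $D$ a neighbourhood of $a=0$, the Hamiltonian $a_1^{r+1}+a_2^2+\dots+a_n^2$ has index at most $r$ and is not globally stable with any exponent below $r+1$.
\item Suppose that at some torus over the interior of $D$ there is a vector $e$ with $\langle e,\omega\rangle=0$ and $\langle e,(\partial\omega/\partial a)e\rangle\ne0$. Then no exponent below $2$ is possible. At any given torus this condition holds for almost every $P$.
\item Let $\tp=(x^{2m}+y^{2m},I)$ on $\R^2\times T^*S^1$, with $D$ a neighbourhood of $0$. No Hamiltonian $h\circ\tp$ is globally stable with exponent below $m-1$.
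\end{enumerate}
\end{description}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The KAM tori are leaves of $\tp\circ\Phi^{-1}$. This fibration is symplectomorphic to $\tp$, singular leaves included. So it inherits all symplectic invariants of $\tp$, and not just monodromy and Chern class.
\item Theorem 1 contains the theorem of \cite{BCF}. Let $D$ consist of regular values, assume Kolmogorov's condition, fix $\gamma$ and let $F$ be small. The local maps $\omega_K^{-1}\circ\omega$ fit together to a map close to the identity. Lift it by parallel transport along short geodesics, for a connection invariant under translation of the tori. The lift conjugates $X_H$ to $X_K$. Its composition with $\Phi$ conjugates $X_H$ to $X_{H+F}$ on the Diophantine tori.
\item In theorem 2 no condition on the Hamiltonian has to be verified if $B'$ is empty. Part 3 of theorem 3 shows that a condition on the singularities cannot be avoided, even though $x^{2m}+y^{2m}+I^2$, $m\ge2$, satisfies Kolmogorov's condition on every regular torus.
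\end{enumerate}

\section{Proof}

We first prove a KAM theorem on one piece of the bundle, with explicit dependence on the scales. Then we cut phase space into such pieces and add up the losses. Throughout, $Q=(0,1)^n$, $\kappa=\tau+1$, and $c,C$ are positive constants which may change from line to line.

\subsection{Small divisors}

\begin{description}
\item[Lemma 1. (\textsc{logarithmic derivatives})] There are $c_1\le\frac12$ and $C$, depending only on $n$ and $r$, with the following property. Let $g_0,g$ be smooth on $Q$ with
\[
\max_{|\alpha|\le r}|\partial^\alpha g_0|\ge\mu,\qquad\max_{|\alpha|=r+1}|\partial^\alpha g_0|\le\mu,\qquad\max_{|\alpha|\le r}|\partial^\alpha(g-g_0)|\le c_1\mu
\]
everywhere. Then for every $s>0$ the set where $s^{|\alpha|}|\partial^\alpha g|>|g|$ for some $|\alpha|\le r$ has measure at most $Cs$.
\end{description}

\noindent\textbf{Proof.} We may take $s$ small and normalize $\|g_0\|_{C^{r+1}}=1$. By Taylor's formula $\max_{|\alpha|\le r}|\partial^\alpha g_0|\ge c$ everywhere, and hence the same holds for $g$.

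Choose a finite set of unit vectors on which no nonzero homogeneous polynomial of degree at most $2r$ vanishes identically. Given two homogeneous polynomials of degree at most $r$, consider their product. By compactness, at one of our vectors both are comparable to their norms. Hence at each point of the set in question, the restriction $u$ of $g$ to a line in one of the chosen directions satisfies
\begin{equation}\label{line}
|u^{(i)}|\ge c_2,\qquad s^j|u^{(j)}|>c_2|u|
\end{equation}
for some $i\le r$ and $1\le j\le r$, with $c_2$ independent of $c_1$. For small $s$ we must have $i\ge1$. It suffices to show that, for fixed $i,j$, the points satisfying (\ref{line}) have length $O(s)$ on each line.

For small $c_1$ these points lie in boundedly many intervals on which $|u^{(i)}|\ge c_2/2$. By Rolle's theorem $uu'$ has at most $2r$ zeros in each interval. Let $t$ be at distance more than $R=As$ from these zeros and from the end points. Then $|u|\le|u(t)|$ on one half of $[t-R,t+R]$. There $u$ differs from its Taylor polynomial of degree $r$ by at most $C(c_1+R)R^r$. Equivalence of norms on polynomials gives
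\[
\max_{m\le r}R^m|u^{(m)}(t)|\le C|u(t)|+C(c_1+R)R^r .
\]
The left side is at least $c_2R^r/2$, so for small $c_1$ and $R$ it absorbs the last term. If $A$ is a large constant, (\ref{line}) therefore fails at $t$. \hfill$\square$

\subsection{The KAM theorem on a cell}

A \emph{chart} is a diffeomorphism $(y,\theta):\pi^{-1}(U)\to Q\times\T^n$, where $y$ are any coordinates on $U\subseteq B$ and $\theta$ are the angles of an action angle system. The only nonzero brackets are those between $\theta$ and $y$. They form a matrix $\cP(y)$, and a function $K$ on $B$ has frequency map $\omega_K=\cP\,\partial_yK$.

A \emph{cell} is a relatively compact open set $\Omega\subseteq B$ covered by finitely many charts $U_a$, each of which extends smoothly to a neighbourhood of the closure of $\Omega\cap U_a$. Let $\Omega_a[t]$ consist of the points of $\Omega\cap U_a$ whose distance in $y$ from the complement of this set is at least $t$. Put $\Omega[t]=\bigcup_a\Omega_a[t]$.

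Fix $0<\eta\le1$. For $N\ge1$ put $\rho_N=\eta N^{-\kappa}$ and call $(y/\rho_N,N\theta)$ the \emph{$N$-coordinates}. Let $|u|_{m,N}$ be the $C^m$ norm of $u$ over $\Omega$ in these coordinates, maximized over the charts. For a vector field we take the norm of its components. Since $N\rho_N\le1$, the transition maps between $N$-coordinates have derivatives bounded uniformly in $N$ and $\eta$.

For $k\in\mathbb Z^n\setminus\{0\}$ put $s_k=\eta|k|^{-\kappa}$ and $g_k=\langle k,\omega_K\rangle/|k|$. A point of a chart is \emph{$(k,A)$-nonresonant for $K$} if
\[
s_k^{|\alpha|}\,|\partial^\alpha g_k|\le A\,|g_k|\qquad\text{for all }|\alpha|\le r .
\]
Finally put $d=2n+1+\kappa(r+1)$, $\lambda=3d+2$ and $\ell=\lceil\lambda+2\rceil$.

\begin{description}
\item[Theorem 4.] \textsc{(KAM-cell)} Suppose that $|\cP|_{\ell+1,1}\le\Pi$ and that in each chart, on all of $Q$ and for all unit vectors $e$,
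\begin{equation}\label{twist}
\max_{|\alpha|\le r}|\partial^\alpha\langle e,\omega\rangle|\ge\mu,\qquad|\partial^\alpha\omega|\le\mu\quad(r<|\alpha|\le\ell+1).
\end{equation}
Put $\cE=\mu\eta^{r+1}/\Pi$ and $\vartheta=|F|_{\ell,1}/\cE$. If $\vartheta\le c$, there are $K\in H+C_c^\infty(\Omega)$ and a Hamiltonian isotopy from the identity to a map $\Phi$, compactly supported over $\Omega$, with the following properties.
\begin{enumerate}
\item Let $\cC$ be the set of points of $\Omega[5\eta]$ which are $(k,1)$-nonresonant for $K$, for all $k$ and in all charts containing them. Then (a) holds, and $\Omega[5\eta]\setminus\cC$ has measure at most $C\eta$ in each chart.
\item We have $\|\omega_K-\omega\|_{C^r}\le C\mu\vartheta$, and the trajectories of the isotopy have length at most $C\vartheta$ in $1$-coordinates.
\item If $F\to0$ in $C^\infty$, then $\Phi\to\mathrm{id}$ and $K\to H$ in $C^\infty$.
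\end{enumerate}
Here $c,C$ depend only on $n,r,\tau$ and, if there is more than one chart, on the atlas.
\end{description}

\noindent\textbf{Proof.} We use a Newton scheme with smoothing in the manner of Moser \cite{Mos}, in which the resonances are removed by smooth cut-offs, compare \cite{EFK}. Let $N_0$ be a large constant, $N_{j+1}=N_j^{3/2}$, $K_0=H$ and $F_0=F$. We construct $K_j$ and $F_j$, and write
\[
\epsilon_{j,m}=|F_j|_{m,N_j}/\cE,\qquad\epsilon_j=\epsilon_{j,0}.
\]
In step $j$ we assume that $\sum_{i\le j}N_{i+1}^d\epsilon_i\le c$, and we abbreviate $N=N_{j+1}$, $\rho=\rho_N$. The constants $C_m$ which lead to (\ref{rec}) for $m\le\ell$ depend only on the same data as $C$. The others may depend on anything except $j$ and $F$.

\stage{Partition of unity and smoothing.} Choose $\zeta_a$ equal to $1$ on $\Omega_a[4\eta]$ and supported in $\Omega_a[3\eta]$. Choose $\tilde\xi_a$ equal to $1$ on $\Omega_a[3\eta]$ and supported in $\Omega_a[2\eta]$. Both can be taken with $|\cdot|_{m,1}\le C_m$. The functions $\xi_a=\zeta_a\prod_{a'<a}(1-\zeta_{a'})$ add up to $1$ on $\Omega[4\eta]$.

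In the $N$-coordinates of a chart, let $S$ be convolution with a fixed real kernel whose Fourier transform is smooth, is supported in the unit ball, and equals $1$ near $0$. Then $\|Su\|_{C^m}\le C_m\|u\|_{C^0}$ and $\|u-Su\|_{C^m}\le C_m\|D^mu\|_{C^0}$. Put
\[
F^a=\tilde\xi_a\,S(\xi_aF_j)=\sum_{|k|\le N}F^a_k(y)\,e^{i\langle k,\theta\rangle},\qquad R=\sum_a(\xi_aF_j-F^a).
\]
In passing from $N_j$-coordinates to $N$-coordinates, a derivative of order $m$ gains at least a factor $(N_j/N)^m$. Hence
\begin{equation}\label{smooth}
|F^a|_{m,N}\le C_m\cE\epsilon_j,\qquad|R|_{m,N}\le C_m\cE\,(N_j/N)^m\epsilon_{j,m}.
\end{equation}
Let $Z_j=\sum_aF_0^a$ and $K_{j+1}=K_j+Z_j$. Since $\Pi\cE=\mu\eta^{r+1}$,
\begin{equation}\label{freq}
|\partial^\alpha\omega_{Z_j}|\le C_{\alpha}\,\mu\,N^d\epsilon_j\,\rho^{\,r-|\alpha|}.
\end{equation}

\stage{Divisors.} Fix a chart and $0<|k|\le N$, so that $\rho\le s_k$. Let $g=g_k$ be the divisor of $K_j$. By (\ref{twist}) and the estimates (\ref{freq}) of the earlier steps, $\max_{|\alpha|\le r}|\partial^\alpha g|\ge\mu/2$ on $Q$, and the derivatives of order $r$ oscillate by at most $C\mu$. Moreover $|\partial^\alpha g|\le C_\alpha\mu\rho^{r-|\alpha|}$ over $\Omega$ for $|\alpha|>r$.

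At a $(k,2)$-nonresonant point we therefore have $|g|\ge\mu s_k^r/4$. By Taylor's formula, within distance $c_0s_k$ of such a point,
\[
|g|\ge\mu\rho^r/8,\qquad\rho^{|\alpha|}|\partial^\alpha g|\le C_\alpha|g|\quad\text{for all }\alpha,
\]
if $c_0$ is a small constant. Mollifying an indicator function, we obtain $\chi^a_k=\chi^a_{-k}$ with $|\chi^a_k|_{m,N}\le C_m$ which equals $1$ within distance $c_0\rho/2$ of the $(k,2)$-nonresonant points and vanishes beyond distance $c_0\rho$. Then $|\chi^a_k/g|_{m,N}\le C_m/(\mu\rho^r)$.

\stage{One step.} With sums over all $a$ and $0<|k|\le N$, define the global functions
\[
V=\sum\chi^a_kF^a_k\,e^{i\langle k,\theta\rangle},\qquad
G_j=\sum\frac{\chi^a_kF^a_k}{i\langle k,\omega_{K_j}\rangle}\,e^{i\langle k,\theta\rangle}.
\]
Each term solves its own homological equation, so $X_{G_j}K_j=-V$. In $N$-coordinates the Poisson tensor has size $\Pi N/\rho$. Hence
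\begin{equation}\label{field}
|V|_{m,N}\le C_mN^n\cE\epsilon_j,\qquad|X_{G_j}|_{m,N}\le C_mN^{d-n}\epsilon_j .
\end{equation}
The flow $\phi_j^t$ of $G_j$, $0\le t\le1$, therefore keeps each point of $\Omega_a[2\eta]$ in its chart, and $|u\circ\phi_j^t|_{m,N}\le C_m|u|_{m,N}$. With $\phi_j=\phi_j^1$ we obtain
\begin{equation}\label{conj}
(K_j+F_j)\circ\phi_j=K_{j+1}+F_{j+1}+E_j\circ\phi_j,
\end{equation}
where
\begin{align*}
F_{j+1}&=\int_0^1\big(X_{G_j}(Z_j+tV)\big)\circ\phi_j^t\,dt+R\circ\phi_j,\\
E_j&=\Big(1-\sum_a\xi_a\Big)F_j+\sum(1-\chi^a_k)F^a_k\,e^{i\langle k,\theta\rangle}.
\end{align*}
From (\ref{smooth}) and (\ref{field}),
\begin{equation}\label{rec}
\epsilon_{j+1,m}\le C_m\big(N_{j+1}^d\epsilon_j^2+(N_j/N_{j+1})^m\epsilon_{j,m}\big).
\end{equation}

\stage{Convergence.} Take $N_0\ge2C_\ell$ and $\vartheta N_0^\lambda\le1$. If $\epsilon_{j,\ell}\le\vartheta(N_0/N_j)^\lambda$, then (\ref{rec}) gives $\epsilon_{j+1,\ell}\le2C_\ell N_j^{-\lambda/2-1}\epsilon_{j,\ell}$, which is the same bound for $j+1$. Thus $\sum_jN_{j+1}^d\epsilon_j\le C\vartheta$, and for small $\vartheta$ the construction never stops.

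Suppose that $N_j^{\lambda'}\epsilon_j$ is bounded for some $\lambda'\ge\lambda$. Let $\lambda''=\frac43\lambda'-d\ge\lambda'+\frac23$ and $m>\lambda''$. By (\ref{rec}), the numbers $q_j=N_j^{\lambda''}\epsilon_{j,m}$ satisfy
\[
q_{j+1}\le C_m\big((N_j^{\lambda'}\epsilon_j)^2+(N_j/N_{j+1})^{m-\lambda''}q_j\big),
\]
so they are bounded. By induction $F_j$, $Z_j$ and $G_j$ tend to $0$ in every $C^m$ faster than any power of $N_j^{-1}$. The same induction shows that the implied constants tend to $0$ as $F\to0$ in $C^\infty$.

Put $K=H+\sum Z_j$. On the time interval $[2^{-j-1},2^{-j}]$ use the Hamiltonian $G_j$, multiplied by a rescaled bump function of time with integral $1$. This defines a smooth time dependent Hamiltonian on $[0,1]$, whose time one map is $\Phi=\lim\phi_0\circ\dots\circ\phi_j$. Items 2 and 3 follow.

\stage{The Cantor set.} The set $\cC$ is compact. On it $|g_k|\ge\mu s_k^r/2$, a Diophantine condition. By lemma 1 the excluded measure is at most $C\sum s_k\le C\eta$.

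Let $b\in\cC$ and $|k|\le N_{j+1}$, and sum (\ref{freq}) over the steps $i\ge j$. For $|\alpha|\le r$, replacing $K$ by $K_j$ changes $s_k^{|\alpha|}\partial^\alpha g_k(b)$ by at most $C\vartheta\mu s_k^r\le 2C\vartheta|g_k(b)|$. So $b$ is $(k,2)$-nonresonant for $K_j$. As lengths in different charts are comparable, $E_j$ vanishes over a $c\rho_{N_{j+1}}$-neighbourhood of $\cC$. By (\ref{field}), the maps $\phi_j\circ\dots\circ\phi_i$, $i\ge j$, move base points by at most $C\vartheta\rho_{N_{j+1}}$. So (\ref{conj}) gives
\[
(H+F)\circ\phi_0\circ\dots\circ\phi_i=K_{i+1}+F_{i+1}
\]
in a neighbourhood of $\pi^{-1}(\cC)$ depending on $i$. Passing to the limit in $C^\infty$ proves (a). \hfill$\square$

\subsection{Glueing the cells}

Suppose that $H$ has index at most $r$ on $B'$. Cover $B'$ by finitely many open cubes of a common side $s$ in action coordinates. If $s$ is small, then after rescaling the cubes to $Q$ condition (\ref{twist}) holds with $\mu$ a multiple of $s^r$. Their union $\Omega_0$ is our first cell.

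The rest of phase space will be filled with \emph{boxes}. A box is a single chart, with inverse $\iota:Q\times\T^n\to\tM$, together with an open set $\Omega\subseteq Q$ and numbers $L\ge1$, $\Pi$, $\Theta$, subject to three conditions.
\begin{enumerate}
\item[(B1)] $|\partial^\alpha\omega|\le L$ and $|\partial^\alpha\cP|\le\Pi$ for $|\alpha|\le\ell+1$, and the Liouville density is at most $\Theta$.
\item[(B2)] $\mathrm{dist}(y,\partial Q)^{|\alpha|}\,|\partial_y^\alpha\partial_\theta^{\alpha'}\iota|\le L$ for $1\le|\alpha|+|\alpha'|\le\ell$, in a fixed finite atlas of the relevant compact part of $\tM$.
\item[(B3)] If any subcube $Q'$ is rescaled to unit size, the points of $\Omega\cap Q'$ within distance $t$ of the boundary of $\Omega\cap Q'$ have measure at most $Ct$, with one constant $C$ for all boxes.
\end{enumerate}
On a box put $\mu(y)=\min_{|e|=1}\max_{|\alpha|\le r}|\partial^\alpha\langle e,\omega(y)\rangle|$.

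\begin{description}
\item[Lemma 2. (\textsc{summation})] Suppose that $\Omega_0$ and the sets $\Omega$ of countably many boxes are disjoint, and that the tori over them fill a small neighbourhood $\mathcal W$ of $\tp^{-1}(D)$ up to a null set. If
\[
\sum_{\text{boxes}}\Theta\,L^\ell\,\Pi^{1/(r+1)}\int_Q\mu^{-(r+2)/(r+1)}\,dy<\infty,
\]
then $H$ is globally stable with exponent $r+1$.
\end{description}

\noindent\textbf{Proof.} Let $\eps=\|F\|_\ell\le c\gamma^{r+1}$. On $\Omega_0$ apply theorem 4 with $\eta=\gamma$. This loses measure $O(\gamma)$, and $B'\subseteq\Omega_0[5\gamma]$ for small $\gamma$. Since $\omega_K$ is bounded in $C^r$, a point with $|g_k|\ge Cs_k$ is $(k,1)$-nonresonant. This gives (c).

In a box, $\mu$ is at most $L$, is $CL$-Lipschitz, and is positive almost everywhere. Consider the maximal dyadic subcubes $Q'$, of side $s$ say, on which $\mu\ge Ls$. They fill $Q$ up to a null set, and $\mu\le CLs$ on each. After rescaling $Q'$ to unit size, (\ref{twist}) holds with constant $Ls^{r+1}$, and $\Pi$ is replaced by $\Pi/s$. Take
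\[
\eta=\gamma\,(L^\ell\,\Pi\,s^{-r-2})^{1/(r+1)}\le C\gamma L^\ell\,\Pi^{1/(r+1)}\mu^{-(r+2)/(r+1)},
\]
so that $\cE=L^{\ell+1}\gamma^{r+1}$. If $\eta>1$, discard $Q'$. Otherwise use as a cell the points of $\Omega\cap Q'$ at distance more than $\eta$ from its boundary. There (B2) gives $|F|_{\ell,1}\le CL^\ell\eps$, so $\vartheta\le C\eps\gamma^{-r-1}/L$. Theorem 4 applies, and by (B2) its map moves points of $\tM$ by at most $C\eps\gamma^{-r-1}$. In both cases, by (B3), we lose Liouville measure at most $C\Theta s^n\eta$. These losses add up to $O(\gamma)$.

At the cost of a further loss $\gamma$ we keep only finitely many cells, chosen independently of $F$. Their maps, and their corrections to $H$, have disjoint supports. Let $\Phi$ be the product of the maps and $K-H$ the sum of the corrections. Since $\Phi$ preserves $\mathcal W$ and the measure, both parts of (b) hold. \hfill$\square$

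\subsection{Boxes near a singular leaf}

We begin with two facts about a leaf $\cL$ all of whose points have models.

First, the elliptic integrals are the same all along $\cL$. Indeed, near any point of $\cL$ in a model, the image of $\tp$ is the corner $\{J_i\ge0\}$. So where two models overlap, $J_i'$ is a positive analytic multiple of $J_i$, after renumbering. The flow of $J_i'$ is $2\pi$-periodic and rotates $\zeta_i$ with speed $\partial J_i'/\partial J_i$. Thus $J_i'$ is an integer multiple of $J_i$, and by symmetry $J'_i=J_i$.

Second, every nonempty compact invariant subset of $\cL$ contains a compact orbit. The models show that the boundary of an orbit consists of orbits of lower dimension, so an orbit of least dimension will do.

\medskip
Now let $\cL$ have normal crossings, in coordinates $f=(x,w)$ centred at $\tp(\cL)$. A \emph{model neighbourhood} is a product of blocks in which $|I|,|\varphi|,|\zeta|,|u|,|v|<\epsilon_0$. We write $w'$ for its saddle integrals. Each has the form $w'=U(f)w_j$, with $U$ an invertible real analytic matrix of size $1$ or $2$. Cover $\cL$ by finitely many \emph{large} model neighbourhoods. Then cover it by finitely many \emph{small} ones, such that any two small ones which meet lie, with their closures, in a common large one.

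Let $W$ be a very small coordinate cube around $0$, and $\cV$ the component of $\tp^{-1}(W)$ containing $\cL$. It is covered by the small neighbourhoods. Over an open orthant of $W$ the set $\cV$ is a finite union of trivial torus bundles, which we call \emph{families}. Fix a family. A wall is \emph{relevant} if it belongs to one of the chosen neighbourhoods met by the family.

A \emph{plaque} is a component of a fibre over the orthant inside a model neighbourhood. Each plaque meets one of the Lagrangean sections
\[
\varphi=0,\qquad\zeta=\sqrt{2J},\qquad u=\pm\epsilon_0/2,\quad v=w'/u .
\]
Two points joined by a path in a plaque differ by the action of the covector
\begin{equation}\label{transit}
\sum\Delta\varphi\,dI+\sum\Delta\arg\zeta\,dJ+\sum\re(\Delta\log u\;dw'),
\end{equation}
where $\Delta$ is the increment along the path. In real blocks $\log$ means $\log|\cdot|$.

The following lemma is of a familiar type, compare \cite{VN,Z2}. We prove it because we need it for mixed and splitting singularities.

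\begin{description}
\item[Lemma 3. (\textsc{periods})] Every period of the family has the form
\begin{equation}\label{period}
\sum_\nu n_\nu\re(\log w'_\nu\;dw'_\nu)+\text{a one-form analytic on }W,
\end{equation}
with integers $n_\nu$ and saddle integrals $w_\nu'$ of relevant walls. Any two sections of small neighbourhoods which lie in the family differ by the action of such a form.
\end{description}

\noindent\textbf{Proof.} Let $\mathsf s$ be a section of a small neighbourhood, and $\varphi',\zeta',u',v'$ the coordinates of a large one containing it. The functions $\varphi',u',v'$ and $\zeta_i'/\zeta_i$ are invariant under the elliptic rotations, which are the same in both models. So along $\mathsf s$ they are analytic in $f$, also at $J=0$. The point $\mathsf s(0)$ has no saddle blocks. Hence in each large saddle block either $u'\circ\mathsf s$ or $v'\circ\mathsf s$ is nonzero at $f=0$, and $\log u'\circ\mathsf s$ is either analytic or $\log w'$ plus an analytic function.

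By (\ref{transit}), two sections joined by a path in a large plaque differ by a form (\ref{period}), and this relation persists over the whole orthant. Any path in a torus runs through a chain of small plaques, in which consecutive ones lie in a common large plaque. Deform the path so that it visits their sections, and add up the forms. \hfill$\square$

\medskip
Let $2\pi\,dS_1,\dots,2\pi\,dS_n$ be a basis of the periods and $T=\partial S/\partial f$. In the flat metric given by the flows of $f$, a torus has volume $(2\pi)^n|\det T|$. Comparing it with a plaque, we get
\begin{equation}\label{vol}
|\det T|\ge c\prod_j\big|\log|w_j|\big|,
\end{equation}
where $j$ runs through the walls of any one neighbourhood met by the family.

For each relevant wall, cut the orthant into dyadic ranges of $|w_j|$, and use the coordinate $\log|w_j|$, together with $\arg w_j$ in the complex case. Keep the other coordinates. The resulting pieces cover the part of the orthant in $\frac12W$ up to a null set. On each of them normalize the coordinates affinely to $y\in Q$, and put
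\[
\iota(y,\theta)=\Big(\sum\theta_a\,dS_a\Big)\cdot\mathsf s_0(f),
\]
with $\mathsf s_0$ one of the sections in the family. This is a chart. The vectors $\partial f/\partial y_i$ are orthogonal. Their lengths are comparable to numbers $\delta_i$, each equal to $1$ or to the dyadic size of some $|w_j|$. Put $\delta=\min\delta_i$ and $\Lambda=2+|\log\delta|$. We write $\lesssim$ for an inequality up to a factor $C\Lambda^A$, with $C,A$ independent of the piece.

\begin{description}
\item[Lemma 4. (\textsc{bounds})] Conditions (B1) and (B2) hold with $L\lesssim1$, $\Pi\lesssim\delta^{-1}$ and $\Theta\lesssim\prod\delta_i$.
\end{description}

\noindent\textbf{Proof.} We have $\log w'=\log|w_j|+\log(U(f)w_j/|w_j|)$, and the last term is bounded together with its $y$-derivatives. So the $y$-derivatives of any form (\ref{period}), up to a given order, are $\lesssim1$. This applies to $T$, and by (\ref{vol}) also to $T^{-1}$. Since $\omega=dh\,T^{-1}$ and $\cP$ is the transpose of $(\partial y/\partial f)T^{-1}$, (B1) follows.

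A given point $\iota(y,\theta)$ lies in a small plaque, with section $\mathsf s=\beta\cdot\mathsf s_0$, where $\beta$ is one of finitely many forms (\ref{period}). By (\ref{transit}) the point equals $t\cdot\mathsf s$ with $|t|\lesssim1$. Then $t=\sum\theta_a\,dS_a-\beta$ for a suitable lift $\theta\in\R^n$, and $|\theta|\lesssim1$. The same formula describes $\iota$ nearby, so the derivatives of $t$ are $\lesssim1$. In terms of the components of $t$ in the model, $\iota$ reads
\[
I=I(f),\quad\varphi=t_I,\quad\zeta=\sqrt{2J}\,e^{it_J},\quad u=\pm\tfrac12\epsilon_0e^{t_w},\quad v=w'/u .
\]
The derivatives of $\log u$ and $\log v$ are $\lesssim1$, and $u,v$ are bounded. The only singular factor is $\sqrt J$, and it is allowed for in (B2). \hfill$\square$

\medskip
If all leaves over $D$ have normal crossings, cover $\tp^{-1}(D)$ by finitely many sets $\cV_i$ as above, taken over the half cubes. From each remove the closures of $\pi^{-1}(\Omega_0)$ and of the earlier sets. What remains of a piece is its set $\Omega$. The new boundaries lie over a fixed compact nowhere dense subanalytic subset of $\tB$. Its preimages in all rescaled subcubes belong to one bounded subanalytic family. For such a family of nowhere dense sets, the $t$-neighbourhoods have measure $O(t)$ uniformly \cite[Chapter 5]{YC}. This gives (B3).

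By lemmas 2 and 4, it remains to show that for every family and every $A$
\begin{equation}\label{goal}
\sum_{\text{boxes}}\Lambda^A\,\delta^{-1/(r+1)}\prod_i\delta_i\int_Q\mu^{-(r+2)/(r+1)}\,dy<\infty .
\end{equation}
Note that $\sum\Lambda^A\prod\delta_i^{\,b}$ converges for every $b>0$.

We record one formula. For $e\in\R^n$ let $Y=T^{-1}e$, so that $g=\langle e,\omega\rangle=dh(Y)$. For a derivative $\partial$ acting on coefficients in the coordinates $f$,
\begin{equation}\label{dg}
\partial g=(\partial\,dh)(Y)-\sum_a\omega_a\,(\partial\,dS_a)(Y).
\end{equation}
It remains valid for any basis of the real span of the periods.

\subsection{Hamiltonians of finite index}

\noindent\textbf{Proof of theorem 1.} We show that $\mu\gtrsim1$ if $W$ is small. This implies (\ref{goal}), because $\delta^{-1/(r+1)}\prod\delta_i\le\prod\delta_i^{1/2}$.

Every point of $\cL$ can be moved by the flow into the model at a compact orbit. So we can choose all models such that their complex integrals are among the $w_j$. The family accumulates on a compact orbit $\mathcal O\subseteq\cL$. Hence it meets a neighbourhood having all the walls, and (\ref{vol}) holds with all $j$.

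\stage{Normal form of the periods.} Let $w_j$ be real. In (\ref{period}) the coefficient of $\log|w_j|$ is $d\psi$, where $\psi$ is analytic, vanishes on the wall, and depends linearly on the period. Take a point $f_*$ of this wall which lies in the closure of the orthant, off the other walls, and has all $J_i>0$. The family accumulates on a compact orbit over $f_*$, which has dimension at least $n-1$. The model at that orbit provides $n-1$ independent periods $2\pi\,dI$ which are analytic at $f_*$, and for these $\psi=0$. So all the functions $\psi$ are constant multiples of a single function $\psi_j$. For complex $w_j$ put $\psi_j=\re w_j$.

Pass to the coordinates $(x,w)$ of the model at $\mathcal O$, and write $w_j=p_j+iz_j$, with $z_j$ absent in the real case. This change alters the box coordinates by a map which has bounded derivatives, as has its inverse. So it alters $\mu$ by a bounded factor. The same is true if we multiply a real $w_j$ by a nonvanishing analytic function.

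The flows of $x$ and $z$ are $2\pi$-periodic. Complete $dx,dz$ to a basis of the real span of the periods, by forms $dS_a$, one for each wall. With $\Lambda_j=\log|w_j|$ we have
\[
\partial S_a/\partial p_j=m_{aj}\,\Lambda_j\,\partial\psi_j/\partial p_j+O(1)
\]
for some constants $m_{aj}$. Comparison with (\ref{vol}) as $f\to0$ shows that $(m_{aj})$ is invertible and $\partial\psi_j/\partial p_j(0)\ne0$. Replace each real $w_j$ by $\psi_j$, which does not affect (\ref{index}), and take linear combinations of the $dS_a$. We arrive at
\begin{equation}\label{normal}
dS_j=\re(\log w_j\;dw_j)+\text{an analytic form}.
\end{equation}

\stage{The lower bound.} Below, $o(1)$ refers to $f\to0$. Let $\omega_j$ be the coefficient of $dS_j$ in $dh$. The $dp_j$-component of $dh$ reads $\partial h/\partial p_j=\omega_j\Lambda_j+O(\max_i|\omega_i|)$. Hence $\omega_j\Lambda_j\to\partial h/\partial p_j(0)\ne0$.

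Fix a point, and normalize $e$ so that $|Y|=1$ there. Then $|e|\lesssim1$. By (\ref{dg}) and (\ref{normal}),
\[
\frac1{\omega_j}\,\frac{\partial g}{\partial\log|w_j|}=-dp_j(Y)+o(1),\qquad
\frac1{\omega_j}\,\frac{\partial g}{\partial\arg w_j}=dz_j(Y)+o(1).
\]
Let $c_3$ be a small constant. If $|dw(Y)|\ge c_3$, some first derivative of $g$ is therefore at least $c/\Lambda$ in modulus.

Suppose instead that $|dw(Y)|<c_3$. The components $dx(Y)$ and $dz(Y)$ are constant, and so is $dS_j(Y)$. Differentiate the latter with respect to $x$ and divide by $\Lambda_j$. By induction $\partial_x^\alpha\,dp_j(Y)=o(1)$ for $1\le|\alpha|\le r$. Thus for $|\alpha|\le r$
\[
\partial_x^\alpha g=\Big\langle dx(Y),\,\partial_x^\alpha\frac{\partial h}{\partial x}(0)\Big\rangle+O(c_3)+o(1).
\]
By (\ref{index}) one of these numbers is at least $c$ in modulus. In both cases $\mu\gtrsim1$. \hfill$\square$

\subsection{Typical Hamiltonians}

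\noindent\textbf{Proof of theorem 2.} Here $r=1$. Let $P$ be uniformly distributed in an arbitrary ball, and let $h$ now include $P$. Lemma 4 is uniform in $P$, and the sum (\ref{goal}) does not involve $B'$. It suffices to show that this sum has finite expectation.

Fix a point of a box. By (\ref{dg}) the linear map $\mathcal A:Y\mapsto(g,\partial_yg)\in\R^{n+1}$ has norm $\lesssim1$, and $\mu\gtrsim\mu_*=\min_{|Y|=1}|\mathcal AY|$. We estimate the distribution of $\mu_*$ by a covering argument which is standard for random matrices. Write $\partial f/\partial y_i=\delta_iE_i$. For a unit vector $Y$, the components of $\mathcal AY$ are
\begin{equation}\label{rows}
dh(Y)\qquad\text{and}\qquad\delta_ib_i-dh\big(T^{-1}(\partial_{y_i}T)Y\big),\quad i=1,\dots,n,
\end{equation}
where $b_i=(\partial^2h/\partial f^2)(E_i,Y)$. The map $P\mapsto(dh,b)\in\R^{2n}$ is affine and uniformly surjective. So $(dh,b)$ has bounded density and bounded support.

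\stage{The nearest wall.} Suppose there is a relevant wall. Let $y_1$ be the radial coordinate of a relevant wall $\{w_j=0\}$ with $\delta_1=\delta$. Let $\Psi(f)$ be the analytic matrix which multiplies $\log|w_j|$ in $T$, according to (\ref{period}).

We claim that $\Psi(0)\ne0$. Otherwise take a point of the orthant with $|w_j|=e^{-1/s}$ and all other coordinates of size $s\to0$. There $T=O(|\log s|)$, while $|\det T|\ge c/s$ by (\ref{vol}), a contradiction.

On the wall, $\Psi$ is a singular matrix. In the real case it annihilates the tangent space of the wall, and $n\ge2$. In the complex case $2\pi\,d\im w'$ is a nonzero period without a logarithm.

Since $\partial_{y_1}T=(\log2)\Psi+O(\delta\Lambda)$, we conclude that $T^{-1}\partial_{y_1}T$ differs by $\lesssim\delta$ from a singular matrix $\Gamma$ of norm $\gtrsim1$. A singular matrix is at distance at least half its norm from the scalar matrices. Hence some component $q(Y)$ of $Y\wedge\Gamma Y$ is a quadratic form of norm $\gtrsim1$. The subset $\{|q|\le s\}$ of the unit sphere then has measure $\lesssim\sqrt s$, and so
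\[
\int_{|Y|=1}\frac{dY}{|q(Y)|+\delta}\lesssim\delta^{-1/2}.
\]

\stage{The distribution of $\mu_*$.} Let $t\le1$ and $|\mathcal AY|\le2t$. By (\ref{rows}), $|dh(Y)|\le2t$ and $|dh(\Gamma Y)|\lesssim t+\delta$. This confines $dh$ to a set of measure $\lesssim t\min(1,(t+\delta)/|q(Y)|)$. Given $dh$, each $b_i$ is confined to an interval of length $C\min(1,t/\delta_i)$. As $(t+\delta)\min(1,t/\delta)\le2t$, we obtain
\[
\mathrm{Prob}\,\big(|\mathcal AY|\le2t\big)\lesssim\frac{t^{n+1}}{|q(Y)|+\delta}\prod_{i\ge2}\delta_i^{-1}.
\]
If $\mu_*<t$, the unit vectors with $|\mathcal AY|\le2t$ fill a set of measure $\gtrsim t^{n-1}$. By Fubini's theorem,
\[
\mathrm{Prob}\,(\mu_*<t)\lesssim t^2X,\qquad X=\delta^{-1/2}\prod_{i\ge2}\delta_i^{-1}.
\]
If no wall is relevant, the same bound with $X=1$ follows directly from (\ref{rows}). Integrating $\min(1,t^2X)$ shows that the expectation of $\mu^{-3/2}$ is $\lesssim X^{3/4}$. The expected term of (\ref{goal}) is therefore
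\[
\lesssim\delta^{\,1-\frac12-\frac38}\prod_{i\ge2}\delta_i^{1/4}\le\prod_i\delta_i^{1/8},
\]
which is summable. \hfill$\square$

\subsection{Optimality}

\noindent\textbf{Proof of theorem 3.} Suppose that in an action angle chart over $D$
\begin{equation}\label{res}
\omega_1=\big(a_1-\alpha(a_2,\dots,a_n)\big)^r\,u(a),\qquad u\ne0,
\end{equation}
near a point where $a_1=\alpha$. Take $F=\eps\cos\theta_1$ there, cut off in $a$. The actions $a_2,\dots,a_n$ are conserved. With $a_1=\alpha+\eps^{1/(r+1)}p$ and the time $s=\eps^{r/(r+1)}t$, the equations of motion become
\[
d\theta_1/ds=p^ru,\qquad dp/ds=\sin\theta_1 .
\]
For initial values $(p,\theta_1)$ near $(1,\pi/2)$, the second derivative of $\theta_1$ stays away from $0$ during a fixed interval of $s$, uniformly for small $\eps$. So $\theta_1$ deviates by at least $c$ from every affine function of time. These initial values fill a set of measure at least $c\eps^{1/(r+1)}$.

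If $H$ were globally stable with exponent $\nu<r+1$, choose $\gamma=\eps^{1/\nu'}$ with $\nu<\nu'<r+1$. By (a), (b) and (d), outside a set of measure $O(\gamma)=o(\eps^{1/(r+1)})$ the angle $\theta_1$ would stay within $o(1)$ of an affine function of time. This contradiction proves part 1.

In part 2, take a primitive integer vector $k$ whose direction is close to $e$. By the implicit function theorem $\langle k,\omega\rangle$ vanishes at a nearby torus, with nonzero derivative in the direction $k$. After a unimodular change of actions this is (\ref{res}) with $r=1$. At a given torus, $P$ varies $\omega$ and the Hessian freely, so the hypothesis holds for almost every $P$.

In part 3, take $F=\eps x$, with $\gamma$ small and $\eps$ much smaller. By (b) the set $\cC$ contains a torus $x^{2m}+y^{2m}=R^{2m}$, $I=I_0$, with $R^2$ comparable to $\gamma$. On its image under $\Phi$ the conserved quantities $I$ and $H+\eps x$ are constant, while $x$ varies by at least $R$. By (d), $H$ varies there by at most $CR^{2m-1}\eps\gamma^{-\nu}$. Hence $\gamma^\nu\le CR^{2m-2}\le C\gamma^{m-1}$ for all small $\gamma$, that is, $\nu\ge m-1$. \hfill$\square$

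\section{An application}

We return to the example of \cite{BCF}, the spherical pendulum on $T^*S^2$, with energy $H=\frac12|p|^2+q_3$ and vertical angular momentum $I$. Take $\tp=(I,H)$, and let $D$ be the part of its image where $H\le E_0$, for any $E_0>-1$. The singular leaves are the conical motions, the lower equilibrium, and a once pinched torus through the upper equilibrium \cite{CB}. Each is nondegenerate and contains one compact orbit, so all leaves are simple. We check that $H$ has index at most $1$ on each of them.

On the regular tori this follows from Horozov's theorem \cite{Hor}, which gives Kolmogorov's condition. At the upper equilibrium there are no variables $x$ and the eigenvalues are $\pm1$, so (\ref{index}) holds.

Consider the conical motion at height $q_3=-b$, $0<b<1$, say with $I>0$. Expanding the effective potential at its minimum gives, at $J=0$,
\[
I=\frac{1-b^2}{\sqrt b},\qquad\frac{\partial h}{\partial I}=\frac1{\sqrt b},\qquad\frac{\partial h}{\partial J}=\sqrt{\frac{1+3b^2}{b}} .
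\]
The frequency ratio $\sqrt{1+3b^2}$ has nonzero derivative with respect to $I$, so the index is $1$.

At the lower equilibrium there are two elliptic integrals with $I=J_+-J_-$. The formulas above as $b\to1$, together with the symmetry $J_+\leftrightarrow J_-$, give
\[
h=-1+J_++J_-+\tfrac18(J_+^2+J_-^2)-\tfrac12J_+J_-+O(|J|^3).
\]
The Hessian is invertible, so the index is $1$ here too. It does not vanish on the vector $(1,-1)$, which spans $\ker dh$. Hence part 2 of theorem 3 applies at nearby tori.

We conclude from theorem 1 that for every smooth perturbation with $\eps=\|F\|_\ell$ small, the KAM tori fill the entire region $\{H\le E_0\}$ up to a set of measure $O(\sqrt\eps)$. They are leaves of a Hamiltonian deformation of the energy-momentum map. By theorem 3 the exponent cannot be improved.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem 2 does not cover nondegenerate leaves whose walls fail to cross normally, for instance two tangent walls. We do not know whether it extends to them.
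\item For a given degenerate singularity, such as a parabolic orbit, we have not determined the best exponent. Lemma 2 does not use nondegeneracy and reduces upper bounds for the exponent to estimates on the periods and the charts.
\item We made no attempt to minimize the number $\ell$ of derivatives.
\end{enumerate}

\end{document}
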